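\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\vre}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Miss}{\mathrm{Miss}}
\DeclareMathOperator{\SL}{SL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Danzer's problem and invariant measures]{Danzer's problem, invariant measures and minimal sets on the space of closed subsets of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ergodic random closed subset of $\R^d$ which is invariant under volume preserving affine maps is either all of $\R^d$ or a point process of finite intensity. Invariance under a solvable subgroup suffices. It follows that Danzer's problem is a question of unique ergodicity. We show that it is equivalent to two apparently weaker geometric problems and to an apparently much stronger one, and that an optimal solution would have thinner tails than a random grid. We also classify the minimal sets for the linear action of $\SL_d(\R)$, $d\ge3$, answering a question of Solan, Solomon and Weiss, and show that the plane is exceptional. Danzer's problem itself is not settled here.
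\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$. Call $Y\subseteq\R^d$ a \emph{Danzer set} if the convex sets disjoint from $Y$ have bounded volume. Danzer asked in 1965 whether such a set can have finite upper density. Finite unions of grids \cite{BW} and of cut-and-project sets \cite{SW} are not Danzer sets, while there are Danzer sets with $O(R^d\log R)$ points in the ball of radius $R$ \cite{SW}. Solan, Solomon and Weiss \cite{SSW} answered a question of Gowers by showing that a Danzer set has arbitrarily many points in arbitrarily small ellipsoids. See \cite{Ad} for a survey.

Their proof identifies the minimal sets of a certain dynamical system. We show that Danzer's problem is the corresponding question about invariant measures. We first state the geometric outcome. For a convex body $K$, put
\[
\Miss(Y,K)=\{z\in\R^d:(K+z)\cap Y=\varnothing\}.
\]

\begin{thm}\label{thm:equiv}
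The following are equivalent.
\begin{itemize}
\item[(a)] Some Danzer set in $\R^d$ has finite upper density.
\item[(b)] There are a closed Danzer set $F$ and $\vre,c>0$ such that $\Miss(F,K)$ has lower density at least $c$ for every convex body $K$ of volume $\vre$.
\item[(c)] There is $C$ such that for every $\eta>0$, some set $Y$ of upper density at most $C$ has the following property: for every convex body $K$ of volume $1$, the set $\Miss(Y,K)$ has upper density at most $\eta$.
\item[(d)] There is a set $Y$ of density one such that
\[
\#(Y\cap K)\ge(1-o(1))\Vol(K)\qquad\text{as }\Vol(K)\to\infty,
\]
uniformly over all convex bodies $K$.
\end{itemize}
\end{thm}

In (b) there is no density assumption, and $F$ need not be discrete. In (c) the Danzer property is given up; compare \cite[\S1.4]{Ad}. By (d), a negative answer to Danzer's question does not require finding an empty convex set. It would be enough to find, for every set of density one, arbitrarily large convex bodies with a deficit of one percent.

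Let $\X$ be the space of closed subsets of $\R^d$ with the Chabauty--Fell topology, and let $G=\SL_d(\R)\ltimes\R^d$. Write points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$. As in \cite{SSW}, let $H\subset G$ be the solvable group generated by the translations and the maps
\[
u(a)(x,y)=(x+\langle a,y\rangle,\,y),\qquad g_t(x,y)=(e^{(d-1)t}x,\,e^{-t}y).
\]
For $F\in\X$ let $N_V(F)=\#(F\cap[0,V^{1/d}]^d)$. Our main dynamical result is:

\begin{thm}\label{thm:measures}
Let $\mu$ be an ergodic invariant probability measure for the action of $H$, or of $G$, on $\X$. Then either $\mu=\delta_{\R^d}$, or there is $\lambda\in[0,\infty)$ such that almost every $F$ is locally finite, has density $\lambda$, and
\begin{equation}\label{eq:var}
\E\,N_V=\lambda V,\qquad \E\,(N_V-\lambda V)^2\le\lambda V\qquad(V>0).
\end{equation}
\end{thm}

Marklof \cite[\S20]{Ma} asked for a classification of the $G$-invariant measures on $\X$. Theorem \ref{thm:measures} reduces this to point processes with finite second moments. Measures arising from cut-and-project sets are classified in \cite{RSW}, and a conjecture about general invariant point processes is made in \cite{FM}.

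Let $\D\subset\X$ be the compact invariant set of all $F$ meeting every convex body of volume $1$. Its only minimal subset is $\{\R^d\}$, by \cite{SSW}. We will prove that (a)--(d) are also equivalent to:
\begin{itemize}
\item[(e)] \emph{$\D$ carries an $H$-invariant probability measure other than $\delta_{\R^d}$.}
\end{itemize}
If (e) holds, then among the $H$-ergodic measures on $\D$ there is one of least intensity $\lambda$. We call such a measure \emph{optimal}.

Chebyshev's inequality and \eqref{eq:var} bound the probability that $N_V\ge(1+\delta)\lambda V$ by $O(1/V)$. This is the right order for a random grid, which with probability about $1/V$ is concentrated on hyperplanes much further apart than $V^{1/d}$. Optimal measures behave differently.

\begin{thm}\label{thm:tails}
Let $\mu$ be optimal, with intensity $\lambda$, and let $\delta>0$. Then $N_V>(1-\delta)\lambda V$ almost surely for all large $V$. Moreover, with $V_j=2^{dj}$,
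\[
\lim_{n\to\infty}\frac1n\sum_{j=1}^n V_j\cdot\mu\big(N_{V_j}\ge(1+\delta)\lambda V_j\big)=0 .
\]
\end{thm}

A Poisson process gives measure zero to $\D$. So a very coarse classification of invariant measures would settle Danzer's problem.

\begin{cor}\label{cor:conditional}
Suppose that every $H$-ergodic measure of finite intensity $\lambda>0$ is either Poisson or satisfies, for some $\delta>0$,
\[
\liminf_{V\to\infty}V\cdot\mu\big(N_V\ge(1+\delta)\lambda V\big)>0 .
\]
Then no Danzer set in $\R^d$ has finite upper density.
\end{cor}

We have not been able to prove the hypothesis of Corollary \ref{cor:conditional}. An unconditional extension of the negative results of \cite{BW,SW} is given in \S\ref{sec:remarks}.

Finally we turn to the linear action. Let $1\le k\le d$, and let $\mathcal S$ be a minimal set for the action of $\R^*$, by multiplication, on the closed subsets of $\R$. Let $\Y(k,\mathcal S)$ consist of all sets
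\[
\{w\in W:\ell(w)\in S\},
\]
where $W$ is a $k$-dimensional subspace, $\ell$ is a nonzero linear functional on $W$, and $S\in\mathcal S$. The next result answers \cite[Question 5.4]{SSW} for $d\ge3$.

\begin{thm}\label{thm:minimal}
For $d\ge3$, the minimal sets for the action of $\SL_d(\R)$ on $\X$ are exactly the sets $\Y(k,\mathcal S)$. For $d=2$ these sets are minimal, but there are others.
\end{thm}

\section{Preliminaries}
A \emph{convex body} is a compact convex set with nonempty interior. Upper and lower densities are taken along balls centered at the origin and normalized by volume. We say that $Z\subset\R^d$ \emph{has density $\rho$} if $L^{-d}\sum_{z\in Z}\delta_{z/L}$ converges vaguely to $\rho\cdot\Vol$ as $L\to\infty$.

The space $\X$ is compact and metrizable, and $G$ acts on it continuously. The set $\{F:F\cap A=\varnothing\}$ is open if $A$ is compact, and closed if $A$ is open. Hence $\D$ is closed, and $F\mapsto\#(F\cap U)$ is lower semicontinuous for open $U$.

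Let $\mathcal M$ be the compact convex set of translation invariant probability measures on $\X$. The \emph{intensity} of $\nu\in\mathcal M$ is
\[
\lambda(\nu)=\int\#\big(F\cap(0,1)^d\big)\,d\nu(F)\in[0,\infty].
\]
If it is finite, the expected number of points in a Borel set $B$ is $\lambda(\nu)\Vol(B)$. The group $G$ acts on $\mathcal M$, and $\lambda$ is affine, lower semicontinuous and $G$-invariant. Since $H$ is amenable, every nonempty closed convex $H$-invariant subset of $\mathcal M$ contains an $H$-invariant measure.

We use the pointwise ergodic theorem in the following form \cite[\S12.2]{DV}. A point process of finite intensity which is stationary under $\R^d$, or under a lattice, almost surely has a density. The expectation of this density is the intensity.

\begin{lem}\label{lem:avg}
Let $F_n\in\X$, and let $K_n$ be convex bodies whose inradii tend to infinity. Let $\nu_n$ be the law of $F_n-z$, where $z$ is uniform in $K_n$. Then every limit point $\nu$ of $(\nu_n)$ lies in $\mathcal M$ and satisfies
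\[
\lambda(\nu)\le\limsup_n\frac{\#(F_n\cap K_n)}{\Vol(K_n)} .
\]
\end{lem}

\begin{proof}
Suppose $K_n$ contains the ball of radius $r_n$ about $c_n$. For fixed $R$, let $K_n'$ be the image of $K_n$ under the homothety with center $c_n$ and ratio $1-R/r_n$. The $R$-neighborhood of $K_n'$ lies in $K_n$, and $\Vol(K_n')/\Vol(K_n)\to1$. This gives the invariance of $\nu$. It also shows that choosing $z$ in $K_n'$ does not change the limit. For $R=\sqrt d$ we have
\[
\int_{K_n'}\#\big((F_n-z)\cap(0,1)^d\big)\,dz\le\#(F_n\cap K_n),
\]
and the bound follows by lower semicontinuity.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Invariant measures}
A random thin slab captures distant points almost independently in pairs. Second moment arguments of this kind are familiar from Roth's work on Heilbronn's problem \cite{Ro} and from the theory of line processes, see \cite{Ka}.

Fix $V>0$ and a random vector $(a,b)\in\R^{d-1}\times\R$ with a continuous, compactly supported density. For $L>0$ put
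\[
T_L=\big\{(x,y):y\in[0,L]^{d-1},\ 0\le x-\langle a,y\rangle-Lb\le VL^{1-d}\big\}.
\]
This is the image of the cube $[0,V^{1/d}]^d$ under some $g_t$, followed by $u(a)$ and a translation. So if $F$ has an $H$-invariant law and is independent of $(a,b)$, then
\begin{equation}\label{eq:same}
\#(F\cap T_L)\ \text{ has the same law as }\ N_V(F).
\end{equation}

\begin{lem}\label{lem:slab}
Let $Z$ be uniformly discrete with density $\rho$, and let $N=\#(Z\cap T_L)$. As $L\to\infty$,
\[
\E_{a,b}\,N\to\rho V,\qquad \E_{a,b}\,N(N-1)\to\rho^2V^2 .
\]
\end{lem}

\begin{proof}
Constants below may depend on $Z$, $V$ and the law of $(a,b)$. The slab $T_L$ always lies in a ball of radius $O(L)$ about the origin. For $y\in[0,1]^{d-1}$ let $f_y$ be the density of $\langle a,y\rangle+b$. It is jointly continuous in $y$ and its argument. A point $z=(Lx,Ly)$ of the ball, with $y\in[0,1]^{d-1}$, lies in $T_L$ with probability $VL^{-d}(f_y(x)+o(1))$, uniformly in $z$. Summing over $Z$ gives
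\[
\E_{a,b}\,N\to\rho V\iint f_y(x)\,dx\,dy=\rho V.
\]

For $y\ne y'$ let $f_{y,y'}$ be the joint density of $\langle a,y\rangle+b$ and $\langle a,y'\rangle+b$. It is jointly continuous away from $y=y'$, and is $O(1/|y-y'|)$. Suppose that distinct points $z=(Lx,Ly)$ and $z'=(Lx',Ly')$ of $Z$ can both lie in $T_L$. Then $|x-x'|=O(|y-y'|+L^{-d})$. Since $Z$ is uniformly discrete, for large $L$ this forces $L|y-y'|\ge c|z-z'|$ with $c>0$ fixed. Hence both points lie in $T_L$ with probability $O(L^{1-2d}/|z-z'|)$.

The pairs with $|z-z'|\le\vre L$ therefore contribute
\[
O\big(L^{1-2d}\cdot L^d\cdot(\vre L)^{d-1}\big)=O(\vre^{d-1})
\]
to $\E_{a,b}\,N(N-1)$. For the other pairs the probability is $V^2L^{-2d}(f_{y,y'}(x,x')+o(1))$, uniformly. Their contribution converges to $\rho^2V^2$ times the integral of $f_{y,y'}(x,x')$ over the region $|(x,y)-(x',y')|>\vre$. This integral tends to $1$ as $\vre\to0$.
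\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Decompose $\mu$ into components $\nu$ which are ergodic for translations. The acting group permutes these components and preserves intensity. By ergodicity, almost all of them have the same intensity $\lambda\in[0,\infty]$.

\emph{Case 1: $\lambda=\infty$.} We claim that almost every $F$ contains uniformly discrete sets of arbitrarily large density. Fix a component $\nu$, and let $q(r)$ be the probability that $F$ meets $[0,r)^d$. The number of dyadic cubes of side $r=2^{-j}$ in $[0,1)^d$ which meet $F$ increases with $j$ to $\#(F\cap[0,1)^d)$. So $r^{-d}q(r)\to\infty$ along these values of $r$.

For $\tau\in\R^d/2r\Z^d$, consider the cubes $v+[0,r)^d$ with $v\in\tau+2r\Z^d$. Choose a point of $F$ in each such cube that meets $F$. For almost every $(F,\tau)$, the resulting $r$-separated set has a density $\rho(F,\tau)$, which does not depend on the choices. The average of $\rho(F,\tau)$ over $\tau$ is a translation invariant function of $F$. It therefore equals its mean $(2r)^{-d}q(r)$ almost surely. Taking a value of $\tau$ which is at least average proves the claim.

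If $Z\subset F$ is uniformly discrete with density $\rho>0$, then Lemma \ref{lem:slab} and the Cauchy--Schwarz inequality give
\[
\limsup_{L\to\infty}\mathbb P_{a,b}(F\cap T_L=\varnothing)\le1-\frac{\rho^2V^2}{\rho V+\rho^2V^2}=\frac1{1+\rho V}.
\]
So this probability tends to zero for almost every $F$. By \eqref{eq:same} and dominated convergence, $\mu(N_V=0)=0$ for every $V$. Thus almost every $F$ meets every rational cube. Being closed, it equals $\R^d$.

\emph{Case 2: $\lambda<\infty$.} Almost every $F$ is locally finite with density $\lambda$, and $\E N_V=\lambda V$. Let $Z_r$ be the set of points of $F$ at distance at least $r$ from all its other points. It almost surely has a density $\rho_r$, and $\rho_r\uparrow\lambda$ as $r\downarrow0$.

Fix $M>0$ and put $\psi(s)=\min\{(s-\lambda V)^2,M\}$. This function is $2\sqrt M$-Lipschitz, so by \eqref{eq:same},
\[
\E\,\psi(N_V)\le\E\,\psi\big(\#(Z_r\cap T_L)\big)+2\sqrt M\,V\,\E(\lambda-\rho_r).
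\]
By Lemma \ref{lem:slab} and Fatou's lemma, the first term on the right has $\limsup$ at most $\E[\rho_rV+(\lambda-\rho_r)^2V^2]$ as $L\to\infty$. Letting $r\to0$ and then $M\to\infty$ gives \eqref{eq:var}.
\end{proof}

\subsection{Danzer sets of least density}
Put
\[
\lambda_*=\inf\{\lambda(\nu):\nu\in\mathcal M,\ \nu(\D)=1\}\ \ge1 .
\]
The next statement is a density increment argument, in the form used in ergodic optimization. Its strength comes from the fact that $G$ makes every convex body round.

\begin{prop}\label{prop:optimal}
Suppose $\lambda_*<\infty$.
\begin{itemize}
\item[(i)] Some $H$-ergodic measure on $\D$ has intensity $\lambda_*$.
\item[(ii)] There is a function $\eta(V)$, tending to $0$ as $V\to\infty$, such that
\[
\#(F\cap K)\ge(1-\eta(V))\,\lambda_*\Vol(K)
\]
for every $F\in\D$ and every convex body $K$ of volume at least $V$.
\end{itemize}
\end{prop}

\begin{proof}
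By lower semicontinuity, the measures attaining $\lambda_*$ form a nonempty closed convex set. This set is $H$-invariant, so it contains an $H$-invariant measure. The ergodic components of that measure have intensity at least $\lambda_*$, with mean $\lambda_*$. This proves (i).

If (ii) fails, there are $\vre>0$, sets $F_n\in\D$ and convex bodies $K_n$ with $\Vol(K_n)\to\infty$ and $\#(F_n\cap K_n)\le(\lambda_*-\vre)\Vol(K_n)$. By John's theorem, we may apply an element of $G$ to each pair $(F_n,K_n)$ so that the inradius of $K_n$ tends to infinity. Lemma \ref{lem:avg} then gives a measure in $\mathcal M$, supported on $\D$, of intensity at most $\lambda_*-\vre$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}, including {\rm(e)}]
(a) $\Rightarrow$ (b), (c). Let $Y$ be a Danzer set of upper density $\rho<\infty$. It is locally finite, hence closed. The complement of $\Miss(Y,K)$ has upper density at most $\rho\Vol(K)$, which gives (b). A suitable dilate of $Y$ satisfies (c) for all $\eta$.

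(b) $\Rightarrow$ (e). After a dilation we may assume $F\in\D$. Consider those $\nu\in\mathcal M$, supported on $\D$, for which the interior of each convex body of volume $\vre$ is missed with probability at least $c$. They form a closed convex $G$-invariant set. It is nonempty, by Lemma \ref{lem:avg} applied to $F$ and large balls. So it contains an $H$-invariant measure, and this is not $\delta_{\R^d}$.

(c) $\Rightarrow$ (e). Let $\mathcal M_\eta$ consist of those $\nu\in\mathcal M$ with $\lambda(\nu)\le C$ for which each convex body of volume $1$ is missed with probability at most $\eta$. This set is closed, convex and $G$-invariant. It is nonempty by Lemma \ref{lem:avg}. By compactness $\bigcap_{\eta>0}\mathcal M_\eta$ is nonempty, and so it contains an $H$-invariant measure $\mu$. The complement of $\D$ is a union of open sets of $\mu$-measure zero, so $\mu(\D)=1$. As $\lambda(\mu)\le C$, we have $\mu\ne\delta_{\R^d}$.

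(e) $\Rightarrow$ (d). Some ergodic component of the given measure is supported on $\D$ and differs from $\delta_{\R^d}$. By Theorem \ref{thm:measures} it has finite intensity, so $\lambda_*<\infty$. A typical set for the measure in Proposition \ref{prop:optimal}(i) has density $\lambda_*$ and satisfies the bound in Proposition \ref{prop:optimal}(ii). Dilate it to have density one.

(d) $\Rightarrow$ (a) is clear.
\end{proof}

\subsection{Tails of optimal measures}
The idea is that an excess of points cannot be cancelled by a deficit nearby. The excesses at different scales therefore add up in the variance, which is bounded by \eqref{eq:var}.

\begin{proof}[Proof of Theorem \ref{thm:tails}]
We have $\lambda=\lambda_*$, so the first assertion follows from Proposition \ref{prop:optimal}(ii).

Almost surely no point lies on the boundary of a dyadic cube. Call a dyadic cube $Q'$ \emph{heavy} if $\#(F\cap Q')\ge(1+\delta)\lambda\Vol(Q')$. Let $p_i$ be the probability that a given cube of volume $V_i$ is heavy. Fix $m$, and take $j$ so large that $\eta(V_j)2^{dm}\le\delta/2$. Let $Q$ be a dyadic cube of volume $V_{j+m}$. Let $\mathcal H$ be the family of its heavy dyadic subcubes of volume at least $V_j$, and let $A$ be their union.

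The set $A$ is tiled by the maximal members of $\mathcal H$, and $Q\setminus A$ is tiled by cubes of volume $V_j$. By Proposition \ref{prop:optimal}(ii),
\[
\#(F\cap Q)-\lambda\Vol(Q)\ge\delta\lambda\Vol(A)-\eta(V_j)\lambda\Vol(Q).
\]
If $A\neq\varnothing$, then $\Vol(A)\ge2^{-dm}\Vol(Q)$, and the right side is at least $\delta\lambda\Vol(A)/2$. Hence \eqref{eq:var} gives
\begin{equation}\label{eq:A}
\tfrac14\delta^2\lambda^2\,\E\,\Vol(A)^2\le\lambda\Vol(Q).
\end{equation}

Inside a maximal cube $Q'\in\mathcal H$, the dyadic cubes of volume $V_i$ have squared volumes summing to $V_i\Vol(Q')$. Summing over $i$ gives at most $2\Vol(Q')^2$. Therefore $\sum_{Q''\in\mathcal H}\Vol(Q'')^2\le2\Vol(A)^2$. The expectation of the left side is $\Vol(Q)\sum_{i=j}^{j+m}V_ip_i$. Together with \eqref{eq:A}, this yields
\[
\sum_{i=j}^{j+m}V_ip_i\le\frac8{\delta^2\lambda}\qquad\text{for all large }j .
\]
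So the Ces\`aro means of $(V_ip_i)$ have $\limsup$ at most $8/(\delta^2\lambda(m+1))$. As $m$ is arbitrary, they tend to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conditional}]
If (a) holds, there is an optimal measure, by the proof of Theorem \ref{thm:equiv}. It is not Poisson, because it never misses the unit cube. By Theorem \ref{thm:tails} it does not satisfy the second alternative either.
\end{proof}

\section{Minimal sets for the linear action}
Call a set \emph{layered} if it has the form $\{w\in W:\ell(w)\in S\}$ with $S\subset\R$ closed and $\ell\ne0$. We use the following consequence of \cite[Theorem 1.2]{SSW}:
\begin{itemize}
\item[$(*)$] \emph{For $n\ge2$, the closure of the $\SL_n(\R)\ltimes\R^n$-orbit of any closed subset of $\R^n$ contains $\varnothing$ or $\R^n$.}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
The set $\Y(k,\mathcal S)$ is the image of $\mathrm O(d)\times\mathcal S$ under the continuous map $(g,S)\mapsto g(\R^{k-1}\times S\times\{0\})$. So it is compact. The group $\SL_d(\R)$ acts transitively on the pairs $(W,\ell)$ with $\dim W=k$, and rescaling $\ell$ has the effect of rescaling $S$. It follows that $\Y(k,\mathcal S)$ is minimal, and that the orbit closure of any layered set contains some $\Y(k,\mathcal S)$. For $d\ge3$ it thus suffices to find a layered set in an arbitrary minimal set $\Y$.

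Let $k$ be least such that some member of $\Y$ lies in a $k$-dimensional subspace $W$. If $k\le1$, that member is layered, so assume $k\ge2$. Choose coordinates $(x,y)\in\R^{k-1}\times\R$ on $W$. Let $A$ be the group of maps
\[
(x,y)\mapsto(gx+ya,\ y),\qquad a\in\R^{k-1},
\]
where $g\in\SL_{k-1}(\R)$ if $k\ge3$, and $g>0$ is a scalar if $k=2$. These maps extend to elements of $\SL_d(\R)$; for $k=2$ this uses $d\ge3$. Choose an $A$-minimal subset $\mathcal Z$ of $\{F\in\Y:F\subset W\}$. Fix $F\in\mathcal Z$, and let $S$ be the closure of the set of $y$-coordinates of points of $F$.

Let $y_0\in S\setminus\{0\}$. Let $I$ be a compact interval with $y_0$ in its interior $I^\circ$ and $0\notin I$. For $F'\in\mathcal Z$ put
\[
F'_I=\{x/y:(x,y)\in F',\ y\in I\}.
\]
This is a closed subset of $\R^{k-1}$, and $A$ acts on these sets through the affine maps $w\mapsto gw+a$.

The members of $\mathcal Z$ which miss $\R^{k-1}\times I^\circ$ form a closed invariant set not containing $F$. So there are none. By compactness there is $R$ such that $F'_I$ meets the ball of radius $R$ about $0$ for every $F'\in\mathcal Z$. Hence there are $h_n\in A$ with $(h_nF)_I\to\R^{k-1}$. For $k\ge3$ this follows from $(*)$. For $k=2$ the set $F_I$ has bounded gaps, and we let $g\to0$.

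Since $I$ is compact, any limit point $F'$ of $(h_nF)$ has $F'_I=\R^{k-1}$. This condition is closed and $A$-invariant, so it holds throughout $\mathcal Z$, and in particular for $F$. Shrinking $I$ to $y_0$, we find that $F\supset\R^{k-1}\times\{y_0\}$. Thus
\[
\R^{k-1}\times(S\setminus\{0\})\subseteq F\subseteq\R^{k-1}\times S .
\]
Suppose $0$ were an isolated point of $S$. Applying $(x,y)\mapsto(t^{-1/(k-1)}x,ty)$ and letting $t\to\infty$, we would obtain a member of $\Y$ inside $\R^{k-1}\times\{0\}$, contrary to the choice of $k$. So $0$ is not isolated in $S$. As $F$ is closed, $F=\R^{k-1}\times S$, which is layered.

Now let $d=2$. Let $\mathcal Z$ consist of the closed sets $F$ with the following property. For some $c\in[1,2]$, the part of $F$ off the $x$-axis lies on the lines $y=\pm c2^n$, $n\in\Z$, and on each such line it is a coset of $|y|^{-1}\Z$. The set $\mathcal Z$ is nonempty and compact. It is invariant under the upper triangular matrices with positive diagonal. By the Iwasawa decomposition, $\mathrm{SO}(2)\mathcal Z$ is compact and $\SL_2(\R)$-invariant, so it contains a minimal set. Its members have isolated points and do not lie on a line, so none of them is layered.
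\end{proof}

\section{Questions and concluding remarks}\label{sec:remarks}

\subsection{Limits of cut-and-project sets}
A \emph{cut-and-project set} is a set
\[
Z=\{x\in\R^d:(x,w)\in\Lambda+v\text{ for some }w\in W\},
\]
where $n\ge0$, the set $W\subset\R^n$ is bounded, $v\in\R^{d+n}$, and $\Lambda\subset\R^{d+n}$ is a lattice projecting densely to $\R^n$. Grids are the case $n=0$. Finite unions of such sets are treated in \cite{BW,SW}. The following extension to infinite unions rests on the use of short dual vectors, as in \cite{BW,ASW}.

\begin{prop}
Let $Z_1,Z_2,\dots$ be cut-and-project sets. Suppose the upper density of $Y\setminus(Z_1\cup\dots\cup Z_m)$ tends to $0$ as $m\to\infty$. Then $Y$ is not a Danzer set.
\end{prop}

\begin{proof}
Fix a cut-and-project set $Z$ and $R,\vre>0$. We claim that there is a compact set $\mathcal K\subset\SL_d(\R)$ with the following property. For every $g\in\SL_d(\R)$ there is $h\in\mathcal K$ such that the $R$-neighborhood of $hgZ$ lies in a set of the form
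\[
\{x:\xi(x)\in c+\Z+[-\vre,\vre]\},\qquad\xi\ne0\text{ linear}.
\]
Indeed, by Minkowski's theorem the dual of $(g\times\mathrm{Id})\Lambda$ contains a nonzero vector $(\xi_0,\xi_1)$ with $|\xi_1|\le\vre/2$ on $W$ and $\|\xi_0\|\le C$, where $C$ does not depend on $g$. Since $\Lambda$ projects densely to $\R^n$, we have $\xi_0\ne0$. Then $\xi_0(gZ)\subset c+\Z+[-\vre/2,\vre/2]$ for some $c$. Choose $h$, from a fixed compact set, so that $\xi=\xi_0\circ h^{-1}$ has norm at most $\vre/(2R)$. This proves the claim.

Let $B_R$ be the ball of radius $R$ about $0$. Choose $m$ so that $Y'=Y\setminus\bigcup_{i\le m}Z_i$ has upper density less than $1/(4\Vol(B_R))$. Put $R_m=R$. For $i=m,\dots,1$, let $\mathcal K_i$ be the set given by the claim for $(Z_i,R_i,1/(4m))$, and put $R_{i-1}=R_i\max_{h\in\mathcal K_i}\|h^{-1}\|$. For $i=1,\dots,m$, choose $h_i\in\mathcal K_i$ by applying the claim with $g=h_{i-1}\cdots h_1$.

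Let $E=(h_m\cdots h_1)^{-1}B_R$, so that $h_i\cdots h_1E\subset B_{R_i}$ for each $i$. The points $z$ for which $z+E$ meets $Z_i$ then lie in a periodic union of slabs of density $1/(2m)$. Those for which $z+E$ meets $Y'$ have upper density less than $1/4$. So some translate of $E$ misses $Y$. Its volume is $\Vol(B_R)$, and $R$ is arbitrary.
\end{proof}

\subsection{Other range spaces}
Suppose a subgroup of $G$ acts transitively on a collection $\mathcal R$ of sets of volume one. Suppose also that some set meets every member of $\mathcal R$ in at least one and at most $C$ points. Question 5.6 of \cite{SSW} asks whether the subgroup must admit a cocompact lattice. The answer is no.

Take $d=3$, and let $\mathcal R$ be the orbit of the unit cube under $\{g_t\}\ltimes\R^3$. Its members are axis-parallel boxes, so a set as above exists by \cite[Proposition 5.5]{SSW}. A lattice in this group would meet the nilradical $\R^3$ in a lattice \cite[Chapter III]{Ra}, and some $g_t$ with $t\ne0$ would preserve the latter. The characteristic polynomial $(X-e^{2t})(X-e^{-t})^2$ would then have integer coefficients. Its double root $e^{-t}$ would be rational and a unit, forcing $t=0$.

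\subsection{What remains open}
Besides Danzer's problem, the questions of Linial and of Boshernitzan in \cite[\S5]{SSW} are not answered here. By Corollary \ref{cor:conditional}, an affirmative answer to the following would settle Danzer's problem in the negative.

\begin{question}
Let $\mu$ be an $H$-ergodic point process of intensity $\lambda>0$ which is not Poisson. Must there be $\delta>0$ with
\[
\liminf_{V\to\infty}V\cdot\mu\big(N_V\ge(1+\delta)\lambda V\big)>0\,?
\]
\end{question}

Amenability produces measures invariant under $H$, but not necessarily under $G$. This leads to:

\begin{question}
Is every $H$-invariant probability measure on $\X$ also $G$-invariant?
\end{question}

\end{document}
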